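# Short proofs of well-posedness and of the maximum principle for a stochastic tumor growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orrieri, Rocca and Scarpa [1] obtained strong well-posedness and a stochastic maximum principle for a Cahn–Hilliard equation coupled to a nutrient equation. We give short proofs of both. Completing one square shows that the Yosida approximations are Cauchy in probability, so no stochastic compactness is needed. The same square, with a weight, solves the adjoint system path by path, so the linearized system is not needed either. This also removes the dependence of the maximum principle on an exponential moment bound that is false in general.

## 1. The theorems

Let $D\subset\mathbb R^3$ be a smooth bounded domain and $Q=(0,T)\times D$. Put $H=L^2(D)$, with norm $\|\cdot\|$, and
$$V=H^1(D),\qquad Z=\{v\in H^2(D):\partial_{\bf n}v=0\},\qquad V_3=Z\cap H^3(D).$$
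We write $\Delta$ for the Neumann Laplacian, $v_D$ for the mean of $v$, and $\|G\|_X$ for the Hilbert–Schmidt norm of an operator into $X$. The independent cylindrical Wiener processes $W_1,W_2$ act on separable Hilbert spaces $U_1,U_2$, and the filtration satisfies the usual conditions. The system is
$$
\begin{aligned}
d\varphi&=(\Delta\mu+f)\,dt+G\,dW_1, & \mu&=-A\Delta\varphi+B\psi'(\varphi),\\
d\sigma&=(\Delta\sigma+g)\,dt+\mathcal H(\sigma)\,dW_2, & (\varphi,\sigma)(0)&=(\varphi_0,\sigma_0),
\end{aligned}\tag{1}
$$
understood in $V^*$, where
$$f=(\mathcal P\sigma-a-\alpha u)h(\varphi),\qquad g=b(w-\sigma)-c\sigma h(\varphi).$$

The hypotheses are those of [1], except that we allow $p\ge2$ instead of $p\ge6$.

- **(A1)** $\mathcal P,a,\alpha,b,c,A,B>0$, and $h:\mathbb R\to[0,1]$ is Lipschitz.
- **(A2)** $0\le\psi\in C^2(\mathbb R)$, $|\psi''|\le C_1(1+|\psi'|)$, $\psi''\ge-C_2$, and $|\psi'(r)-\psi'(s)|\le C_3(1+|\psi''(r)|+|\psi''(s)|)|r-s|$.
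- **(A3)** $G$ is progressive and $\int_0^T\|G\|_V^4+\operatorname{ess\,sup}_t\|G\|_{V^*}\le C$. As in the proof in [1], the bound is uniform in $\omega$.
- **(A4)** $\mathcal H(\sigma)e_j=\chi_j(\sigma)$ for an orthonormal basis $(e_j)$ of $U_2$, with $\chi_j(0)=\chi_j(1)=0$ and $\sum_j\operatorname{Lip}(\chi_j)^2<\infty$.
- **(A5)** $(u,w)$ belongs to the set $\mathcal U$ of progressive pairs with $0\le u,w\le1$.
- **(A6)** $\varphi_0\in L^p(\Omega,\mathcal F_0;V)$ and $\psi(\varphi_0)\in L^{p/2}(\Omega;L^1(D))$.
- **(A7)** $\sigma_0$ is $\mathcal F_0$-measurable and $0\le\sigma_0\le1$.

Theorem numbers and comments on [1] refer to its arXiv version.

**Theorem A** ([1, Theorems 2.2 and 2.3]). *Under (A1)–(A7), system (1) has a unique progressive solution with $0\le\sigma\le1$ and*
$$
\begin{gathered}
\varphi\in L^p(\Omega;C([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;Z)),\\
\sigma\in L^p(\Omega;C([0,T];H)\cap L^2(0,T;V)),\\
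\varphi-G\cdot W_1,\ \ \sigma-\mathcal H(\sigma)\cdot W_2\in L^p(\Omega;H^1(0,T;V^*)),\qquad \nabla\mu\in L^p(\Omega;L^2(Q)),\\
\psi'(\varphi)\in L^{p/2}(\Omega;L^2(Q)),\quad \mu\in L^{p/2}(\Omega;L^2(0,T;V)),\quad\mu_D\in L^{p/2}(\Omega;L^\infty(0,T)).
\end{gathered}
$$
*For two solutions with different controls and initial data, put $x=\varphi_1-\varphi_2$, $z=\sigma_1-\sigma_2$ and*
$$
\begin{aligned}
\operatorname{dist}(\tau)&=\sup_{t\le\tau}\big(\|x\|_{V^*}^2+\|z\|^2\big)+\int_0^\tau\big(\|x\|_V^2+\|z\|_V^2\big),\\
\operatorname{data}(\tau)&=\|x(0)\|_{V^*}^2+\|z(0)\|^2+\int_0^\tau\big(\|u_1-u_2\|_{V^*}^2+\|w_1-w_2\|^2\big).
\end{aligned}
$$
*There are stopping times $\tau_N\uparrow T$ such that $\mathbb E\operatorname{dist}(\tau_N)^{p/2}\le C_N\,\mathbb E\operatorname{data}(\tau_N)^{p/2}$.*

The control problem is to minimize over $\mathcal U$, for given $\beta_i\ge0$,
$$
J(u,w)=\frac12\mathbb E\int_Q\big(\beta_1|\varphi-\varphi_Q|^2+\beta_4u^2+\beta_5w^2\big)+\frac12\mathbb E\int_D\big(\beta_2|\varphi(T)-\varphi_T|^2+\beta_3(\varphi(T)+1)\big).
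$$
We need the following, which is less than [1] assumes for this problem.

- **(B1)** (A1)–(A7) hold with $p=6$, $\mathcal H=0$ and $|\psi''(r)|\le C(1+r^2)$. Moreover $\mathbb Ee^{\kappa\|\varphi_0\|}<\infty$ for all $\kappa$.
- **(B2)** $\beta_1\varphi_Q\in L^6(\Omega;L^2(Q))$ is progressive and $\beta_2\varphi_T\in L^6(\Omega,\mathcal F_T;V)$. The filtration is generated by $\mathcal F_0$ and $W=(W_1,W_2)$.

**Theorem B** ([1, Theorems 2.11 and 2.12]). *Assume (B1) and (B2). Let $(\bar u,\bar w)\in\mathcal U$ have state $(\bar\varphi,\bar\sigma)$, with $h'(\bar\varphi)$ defined almost everywhere. Then the adjoint system*
$$
\begin{aligned}
-d\pi+\big(A\Delta^2\pi-B\psi''(\bar\varphi)\Delta\pi\big)dt&=h'(\bar\varphi)\big[(\mathcal P\bar\sigma-a-\alpha\bar u)\pi-c\bar\sigma\rho\big]dt+\beta_1(\bar\varphi-\varphi_Q)\,dt-\xi\,dW,\\
-d\rho+\big(-\Delta\rho+(b+ch(\bar\varphi))\rho\big)dt&=\mathcal Ph(\bar\varphi)\pi\,dt-\theta\,dW,\\
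\pi(T)&=\beta_2(\bar\varphi(T)-\varphi_T)+\beta_3/2,\qquad\rho(T)=0
\end{aligned}\tag{2}
$$
*has a unique progressive solution with*
$$(\pi,\rho)\in L^2\big(\Omega;C([0,T];V\times H)\cap L^2(0,T;V_3\times V)\big),\qquad\mathbb E\int_0^T\big(\|\xi\|_V^2+\|\theta\|_H^2\big)<\infty.$$
*If $(\bar u,\bar w)$ is optimal, then for all $(u,w)\in\mathcal U$,*
$$
\mathbb E\int_Q\big[(\beta_4\bar u-\alpha h(\bar\varphi)\pi)(u-\bar u)+(\beta_5\bar w+b\rho)(w-\bar w)\big]\ge0.\tag{3}
$$
*In particular, if $\beta_4,\beta_5>0$, then $(\bar u,\bar w)$ is the projection of $(\alpha h(\bar\varphi)\pi/\beta_4,\,-b\rho/\beta_5)$ on $\mathcal U$.*

That $h'(\bar\varphi)$ exists and that $\varphi_Q$ is adapted are implicit in [1], since both occur in (2).

In [1] the first equation of (2) carries only $dW_1$ and the second only $dW_2$. We allow both noises in both equations, because for data depending only on $W_1$ the martingale part of $\rho$ is an integral against $W_1$. A solution in the form of [1] also solves (2), so by uniqueness (3) applies to it.

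## 2. Previous proofs and what is new

The proof of Theorem A in [1] solves a Yosida-regularized system by a fixed point argument with patching in time. After the a priori estimates, it passes to the limit using tightness in fractional Sobolev spaces, Skorokhod's theorem and the Gyöngy–Krylov criterion.

The proof of Theorem B in [1] first establishes refined continuous dependence and solves the linearized system. It then differentiates the control-to-state map by a second Skorokhod argument, and constructs the adjoint from truncated backward SPDEs by duality.

I know of no other proof of either theorem. The closest later results are these.

- Fritz and Scarpa [2] add chemotaxis and variable mobility. They use two approximation levels and stochastic compactness, and their strong well-posedness result requires $|\psi''|^2\le C(1+\psi)$.
- Rawat and Sakthivel [3] compare Galerkin approximations for a fluid model with no noise in the phase equation. In three dimensions they obtain local strong solutions.
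- Bau, Chiusole, Geiss, Klioba and Werner [4] treat the single equation with quartic potential by stochastic maximal regularity.
- Scarpa [5] treats a related adjoint system, again by approximation and duality.

The central difficulty is that the mean of $\varphi$ is not conserved. We handle it with the inequality
$$
ks(s-m)=k\big(s-\tfrac m2\big)^2-\tfrac14km^2\ \ge\ -C_2\big(s-\tfrac m2\big)^2-\tfrac14km^2\qquad(k\ge-C_2).\tag{$*$}
$$
This leads to three improvements.

1. One estimate gives convergence of the approximations, uniqueness and continuous dependence. There is no tightness argument, change of probability space, separate fixed point argument or patching.
2. The maximum principle follows from one deterministic linear estimate and an exact formula for the increment of $J$. The control-to-state map is never differentiated, and no existence theory for backward SPDEs is used.
3. We avoid the claim of [1, Theorem 2.4] that $\mathbb E\exp(\kappa\|\varphi\|_{L^2(0,T;Z)}^2)<\infty$ for every $\kappa$, on which the proof of the maximum principle there relies.

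That claim fails in general. Take $\varphi_0=0$ and let $G\cdot W_1$ be a real Brownian motion, constant in space. Since $f$ is bounded, $\int_Q\varphi$ is a nondegenerate Gaussian variable plus a bounded one. Hence the expectation is infinite for large $\kappa$.

Several ideas are borrowed. Yosida regularization, the energy estimate and the stopped comparison in $V^*$ already appear in [1]. Showing that Yosida approximations are Cauchy is classical for monotone operators [6]. Conditioning a pathwise adjoint goes back to Kushner [7]; Stannat and Wessels [8] use pathwise adjoints for SPDEs with deterministic controls. Adjoints with difference quotients as coefficients are the averaged adjoints of Sturm [9].

We do not revisit the existence of relaxed optimal controls [1, Theorem 2.7], which neither theorem uses.

## 3. Standard tools

Let $\mathcal V\subset\mathcal K\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. "Square integrable" refers to $\Omega\times(0,T)$.

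**(T1)** [10, Theorem 4.2.4]. Let $\mathcal A:\mathcal V\to\mathcal V^*$ and $\mathcal B:\mathcal K\to\mathscr L^2(U,\mathcal K)$ be progressive and uniformly Lipschitz, with $\mathcal A(0)$ and $\mathcal B(0)$ square integrable. Suppose that, for some $c_0>0$,
$$\langle\mathcal Av-\mathcal Av',v-v'\rangle\le-c_0\|v-v'\|_{\mathcal V}^2+C\|v-v'\|_{\mathcal K}^2.$$
Then for $v(0)\in L^2(\Omega,\mathcal F_0;\mathcal K)$, the equation $dv=\mathcal Av\,dt+\mathcal Bv\,dW$ has a unique solution in $L^2(\Omega;C([0,T];\mathcal K)\cap L^2(0,T;\mathcal V))$. The deterministic linear case is Lions' theorem.

**(T2)** [10, Theorem 4.2.5], [11]. Let $dv=y\,dt+\Gamma\,dW$ with $v(0)\in L^2(\Omega,\mathcal F_0;\mathcal K)$. Suppose that $v,y,\Gamma$ are progressive and square integrable in $\mathcal V$, $\mathcal V^*$, $\mathscr L^2(U,\mathcal K)$ respectively. Then $v\in L^2(\Omega;C([0,T];\mathcal K))$, and Itô's formula holds for $\|v\|_{\mathcal K}^2$. In the triple $V\subset H\subset V^*$ it also holds for $\int_DF(v)$, if $F\in C^2$ and $F''$ is bounded.

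The last assertion follows from the finite-dimensional formula for the spectral projections $v_m$, since $F'(v_m)\to F'(v)$ in $L^2(\Omega\times(0,T);V)$.

**Lemma 1.** *Let $Y\ge0$ be continuous and adapted, $\ell,\mathcal D\ge0$ progressive, $S\ge0$ a random variable, and $M$ a continuous local martingale starting at $0$. Suppose that $\int_0^T\ell\le N$ and*
$$Y_t+\int_0^t\mathcal D\le S+\int_0^t\ell Y+M_t,\qquad\langle M\rangle_t\le N\int_0^t(Y^2+S\mathcal D).$$
*Then $\mathbb E\big(\sup_tY_t+\int_0^T\mathcal D\big)^q\le C(q,N,T)\,\mathbb ES^q$ for $q\ge1$.*

*Proof.* We may assume $\mathbb ES^q<\infty$ and, by stopping, that $M$ is bounded. Put $X_t=\sup_{s\le t}(Y_s+\int_0^s\mathcal D)$. Gronwall's lemma gives $X_t\le e^N(S+\sup_{s\le t}|M_s|)$. Also $\langle M\rangle_t\le NX_t(S+\int_0^tX)$. By the Burkholder–Davis–Gundy and Young inequalities,
$$\mathbb EX_t^q\le\tfrac12\mathbb EX_t^q+C\,\mathbb ES^q+C\int_0^t\mathbb EX_s^q\,ds.$$
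Apply Gronwall's lemma again. ∎

## 4. Proof of Theorem A

Constants $C$ do not depend on $\omega$, on the controls, or on the parameter $\lambda$ below.

### Step 1. A Lipschitz approximation

First, (A2) implies $|\psi'|\le C(1+\psi)$. Indeed, $\log(1+|\psi'|)$ is $C_1$-Lipschitz, so $|\psi'|\ge\frac12(|\psi'(r)|-1)$ within distance $\delta=(\log2)/C_1$ of $r$. Moving downhill from $r$ and using $\psi\ge0$ gives $\psi(r)\ge\frac\delta2(|\psi'(r)|-1)$.

For $0<\lambda\le1/(2C_2)$, the map $s\mapsto s+\lambda\psi'(s)$ has derivative at least $1/2$. Let $I_\lambda$ be its inverse, and put
$$\psi_\lambda(r)=\min_s\Big\{\psi(s)+\frac{(r-s)^2}{2\lambda}\Big\}.$$
The minimum is attained at $s=I_\lambda r$. Therefore
$$\psi(I_\lambda r)\le\psi_\lambda(r)\le\psi(r),\qquad\psi_\lambda'(r)=\psi'(I_\lambda r)=\frac{r-I_\lambda r}\lambda,\qquad\psi_\lambda''=\frac{\psi''\circ I_\lambda}{1+\lambda\,\psi''\circ I_\lambda}.$$
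It follows that
$$-2C_2\le\psi_\lambda''\le1/\lambda,\qquad|\psi_\lambda''|\le C(1+|\psi_\lambda'|),\qquad|\psi_\lambda'|\le C(1+\psi_\lambda).\tag{4}$$
For $\lambda=0$, put $\psi_\lambda=\psi$ and $I_\lambda=\mathrm{id}$.

Let $(1_\lambda)$ be system (1) with $\psi_\lambda$ in place of $\psi$, and with $\min(1,\max(0,\sigma))$ in place of $\sigma$ inside $f$ and $g$. Then $f$ and $g$ are bounded and Lipschitz.

Fix $\lambda>0$. Since $\psi_\lambda'$ is Lipschitz, two phases with difference $x$ satisfy
$$(\mu_1-\mu_2,\Delta x)\le-\tfrac A2\|\Delta x\|^2+C_\lambda\|x\|^2.$$
So (T1), with $\mathcal V=Z\times V$ and $\mathcal K=H\times H$, solves $(1_\lambda)$.

Now $\varphi$ solves the linear equation $d\varphi+A\Delta^2\varphi\,dt=y\,dt+G\,dW_1$, where $y=B\Delta\psi_\lambda'(\varphi)+f$ is square integrable in $V^*$. Apply (T1) to this equation in the triple $V_3\subset V\subset V^*$. By uniqueness in $Z\subset H\subset Z^*$,
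$$\varphi\in L^2(\Omega;C([0,T];V)\cap L^2(0,T;V_3)).$$
Thus (T2) applies to both $\|\nabla\varphi\|^2=\|\varphi\|_V^2-\|\varphi\|^2$ and $\int_D\psi_\lambda(\varphi)$.

The truncation of $\sigma$ is inactive. To see this, let $d(r)$ be the distance from $r$ to $[0,1]$, and put $F=d^3/(1+d)$. Then $F''=2-2(1+d)^{-3}\in[0,2]$ and $d^2F''\le6F$. We have $gF'(\sigma)\le0$ by (A5), and $\sum_j\chi_j^2\le Cd^2$ by (A4). Itô's formula gives
$$\mathbb E\int_DF(\sigma(t))\le C\int_0^t\mathbb E\int_DF(\sigma).$$
Hence $F(\sigma)=0$, that is, $0\le\sigma\le1$.

### Step 2. The energy estimate

Put $E=1+\frac A2\|\nabla\varphi\|^2+B\int_D\psi_\lambda(\varphi)$. By (4), Poincaré's inequality and the identity
$$(\nabla\mu,\nabla\varphi)=A\|\Delta\varphi\|^2+B\int_D\psi_\lambda''(\varphi)|\nabla\varphi|^2,\tag{5}$$
we obtain successively
$$|\mu_D|\le CE,\qquad\|\Delta\varphi\|^2\le C(\|\nabla\mu\|^2+E),\qquad\|\mu\|_V+\|\psi_\lambda'(\varphi)\|\le C(\|\nabla\mu\|+E).\tag{6}$$

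Let $G_j$ be the images under $G$ of an orthonormal basis of $U_1$. Itô's formula reads
$$dE+\|\nabla\mu\|^2dt=\Big[(f,\mu)+\frac12\sum_j\int_D\big(A|\nabla G_j|^2+B\psi_\lambda''(\varphi)G_j^2\big)\Big]dt+(\mu,G\,dW_1).$$
By (4), (6) and $V\subset L^4(D)$, the bracket is at most
$$C(1+\|G\|_V^2)(\|\nabla\mu\|+E)\le\tfrac12\|\nabla\mu\|^2+C(1+\|G\|_V^4)E.$$
The quadratic variation of the martingale has density at most $\|\mu\|_V^2\|G\|_{V^*}^2\le C(\|\nabla\mu\|^2+E^2)$. So Lemma 1, with $S=E(0)\ge1$, bounds $\sup_tE+\int_0^T\|\nabla\mu\|^2$ in $L^{p/2}(\Omega)$. The bound is uniform in $\lambda$ because $\psi_\lambda\le\psi$.

The mean $\varphi_D=(\varphi_0)_D+\int_0^\cdot f_D+(G\cdot W_1)_D$ is bounded in $L^p(\Omega;C[0,T])$. Itô's formula for $\|\sigma\|^2$ gives $\int_0^T\|\nabla\sigma\|^2\le C+M_T$, where $M$ is a martingale with $\langle M\rangle_T\le C$. Together with (6), this shows that
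$$\Theta_\lambda:=\sup_t\|\varphi\|_V^2+\|\mu_D\|_{L^\infty(0,T)}+\|\psi_\lambda'(\varphi)\|_{L^2(Q)}+\int_0^T\big(\|\varphi\|_Z^2+\|\nabla\mu\|^2+\|\sigma\|_V^2\big)$$
satisfies
$$\mathbb E\,\Theta_\lambda^{p/2}\le C.\tag{7}$$

### Step 3. The comparison estimate

Let $(\varphi_i,\mu_i,\sigma_i)$ solve $(1_{\lambda_i})$ for $i=1,2$, possibly with different controls and initial data. We allow $\lambda_i=0$, meaning any solution in the class of Theorem A. Put
$$x=\varphi_1-\varphi_2,\quad z=\sigma_1-\sigma_2,\quad\eta=\lambda_1+\lambda_2,\quad y_i=\psi_{\lambda_i}'(\varphi_i),\quad s=I_{\lambda_1}\varphi_1-I_{\lambda_2}\varphi_2.$$
Then $|x-s|\le\eta(|y_1|+|y_2|)$. Since $y_i=\psi'(I_{\lambda_i}\varphi_i)$, (A2) gives
$$y_1-y_2=ks,\qquad-C_2\le k\le C(1+|y_1|+|y_2|).$$
By $(*)$ with $m=x_D$, we have pointwise
$$
\begin{aligned}
(y_1-y_2)(x-x_D)&=ks(s-x_D)+(y_1-y_2)(x-s)\\
&\ge-Cx^2-C(1+y_1^2+y_2^2)(x_D^2+\eta).
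\end{aligned}\tag{8}
$$

Let $\mathcal N:V^*\to V$ be the inverse of $v\mapsto-\Delta v+v_D$. Then $\|x\|_*^2=\langle x,\mathcal Nx\rangle$ defines an equivalent norm on $V^*$, and $-\Delta\mathcal Nx=x-x_D$. The noise cancels in the equation for $x$, so
$$\frac12\frac d{dt}\|x\|_*^2+A\|\nabla x\|^2+B(y_1-y_2,x-x_D)=(f_1-f_2,\mathcal Nx).$$
Since $\|h(\varphi_1)v\|_V\le C(1+\|\varphi_1\|_Z)\|v\|_V$, the right side is at most
$$C\big(\|x\|+\|z\|+(1+\|\varphi_1\|_Z)\|u_1-u_2\|_{V^*}\big)\|x\|_*.$$
Insert (8), add Itô's formula for $\frac12\|z\|^2$, and use $\|x\|^2\le\delta\|\nabla x\|^2+C_\delta\|x\|_*^2$ with $\delta$ small. With
$$Y=\|x\|_*^2+\|z\|^2+\eta,\qquad\ell=1+\|y_1\|^2+\|y_2\|^2+\|\varphi_1\|_Z^2,$$
the result is
$$dY+\big(A\|\nabla x\|^2+\|\nabla z\|^2\big)dt\le C\big(\ell Y+\|u_1-u_2\|_{V^*}^2+\|w_1-w_2\|^2\big)dt+dM.$$
Here $dM=2(z,(\mathcal H(\sigma_1)-\mathcal H(\sigma_2))dW_2)$, so $d\langle M\rangle\le CY^2dt$. Stop at $\tau_N=T\wedge\inf\{t:\int_0^t\ell\ge N\}$. Lemma 1 gives
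$$\mathbb E\operatorname{dist}(\tau_N)^{p/2}\le C_N\,\mathbb E\big(\eta+\operatorname{data}(\tau_N)\big)^{p/2}.\tag{9}$$

For $\eta=0$, this proves continuous dependence and uniqueness. Moreover, $\mathbb P(\tau_N<T)\to0$ uniformly over all solutions that obey (7). For such solutions, therefore,
$$\eta+\operatorname{data}(T)\to0\text{ in }L^{p/2}(\Omega)\quad\Longrightarrow\quad\operatorname{dist}(T)\to0\text{ in probability}.\tag{10}$$

### Step 4. The limit

By (10), the solutions $(\varphi_\lambda,\sigma_\lambda)$ are Cauchy in probability in $C([0,T];V^*\times H)\cap L^2(0,T;V\times V)$. Let $(\varphi,\sigma)$ be the limit. It is progressive, and $0\le\sigma\le1$. Choose a sequence $\lambda\to0$ along which the convergence is almost sure, as is the convergence $\mathcal H(\sigma_\lambda)\cdot W_2\to\mathcal H(\sigma)\cdot W_2$ in $C([0,T];H)$. By Fatou's lemma, $\Theta=\liminf\Theta_\lambda$ obeys (7).

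Fix $\omega$ outside a null set, and take a subsequence with $\Theta_\lambda\to\Theta<\infty$. Then
$$I_\lambda\varphi_\lambda=\varphi_\lambda-\lambda\psi_\lambda'(\varphi_\lambda)\to\varphi\quad\text{in }L^2(Q).$$
So $\psi_\lambda'(\varphi_\lambda)=\psi'(I_\lambda\varphi_\lambda)$ converges to $\psi'(\varphi)$ in measure. Being bounded in $L^2(Q)$, it also converges weakly there. Consequently $\mu_\lambda\rightharpoonup\mu:=-A\Delta\varphi+B\psi'(\varphi)$ in $L^2(0,T;V)$. This formula shows that $\mu$ is progressive.

Every term of the time-integrated equations now converges, so (1) holds. Lower semicontinuity gives $\Theta_0\le\Theta$, so the limit obeys (7). Since $\varphi$ is bounded in $V$ and continuous in $V^*$, it is continuous in $H$. The $H^1(0,T;V^*)$ bounds are read off from (1). ∎

## 5. Proof of Theorem B

Fix $(u,w)\in\mathcal U$. For $\varepsilon\in[0,1]$, let $(\varphi^\varepsilon,\sigma^\varepsilon)$ be the state of
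$$(u^\varepsilon,w^\varepsilon)=(1-\varepsilon)(\bar u,\bar w)+\varepsilon(u,w).$$
Constants do not depend on $\omega$, $\varepsilon$, or the parameter $n$ below.

### Step 1. Exponential moments of the unsquared norm

By (5) and $\|\nabla\varphi\|^2\le\|\varphi\|\|\Delta\varphi\|$, every state satisfies $-(\nabla\mu,\nabla\varphi)\le C\|\varphi\|^2$. Put $\nu=(1+\|\varphi\|^2)^{1/2}$. Itô's formula and concavity of the square root give
$$d\nu\le C(\nu+\|G\|_H^2)\,dt+dM,\qquad\langle M\rangle_T\le\int_0^T\|G\|_H^2\le C.$$
Hence $\sup_t\nu\le C(1+\|\varphi_0\|+\sup_t|M|)$, and $\sup_t|M|$ has Gaussian tails. Thus
$$\sup_\varepsilon\mathbb E\exp\big(\kappa\sup_t\|\varphi^\varepsilon\|\big)<\infty\qquad\text{for every }\kappa.\tag{11}$$

### Step 2. A pathwise adjoint

Let $k^\varepsilon$ and $\gamma^\varepsilon$ be the difference quotients of $\psi'$ and $h$ between $\bar\varphi$ and $\varphi^\varepsilon$. Where $\varphi^\varepsilon=\bar\varphi$, set them equal to $\psi''(\bar\varphi)$ and $h'(\bar\varphi)$. Then
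$$|\gamma^\varepsilon|\le C,\qquad-C_2\le k^\varepsilon\le C(1+|\bar\varphi|^2+|\varphi^\varepsilon|^2).$$
Take $\mathcal V=V_3\times V$, $\mathcal K=V\times H$ and $\mathcal V^*=V^*\times V^*$. For $v=(\Pi,R)\in\mathcal V$, define
$$
\mathcal L^\varepsilon v=\begin{pmatrix}A\Delta^2\Pi-Bk^\varepsilon\Delta\Pi-\gamma^\varepsilon\big[(\mathcal P\sigma^\varepsilon-a-\alpha u^\varepsilon)\Pi-c\sigma^\varepsilon R\big]\\ -\Delta R+(b+ch(\bar\varphi))R-\mathcal Ph(\bar\varphi)\Pi\end{pmatrix}.
$$
For $n\ge1$, equip the triple with the norm and pairing
$$|v|_n^2=\|\nabla\Pi\|^2+\tfrac1n\|\Pi_D\|^2+\|R\|^2,\qquad\langle y,v\rangle_n=\langle y_1,-\Delta\Pi+\tfrac1n\Pi_D\rangle+\langle y_2,R\rangle.$$
Note that $|v|_n^2\le\|v\|_{\mathcal K}^2\le Cn|v|_n^2$.

**Lemma 2.** *There is $c_0>0$ such that, whenever $\|\bar\varphi(t)\|\le n$ and $\|\varphi^\varepsilon(t)\|\le n$,*
$$\langle\mathcal L^\varepsilon v,v\rangle_n\ge c_0\|v\|_{\mathcal V}^2-Cn|v|_n^2,\qquad\|\mathcal L^\varepsilon v\|_{\mathcal V^*}\le Cn\big(1+\|\bar\varphi\|_V+\|\varphi^\varepsilon\|_V\big)\|v\|_{\mathcal V}.$$

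*Proof.* Apply $(*)$ with $s=-\Delta\Pi$ and $m=-\Pi_D/n$. Since $\|k^\varepsilon\|_{L^1}\le Cn^2$, we have $\int_Dk^\varepsilon m^2\le C\Pi_D^2$. The other coefficients are bounded, so
$$\langle\mathcal L^\varepsilon v,v\rangle_n\ge A\|\nabla\Delta\Pi\|^2+\|\nabla R\|^2-C\|\Delta\Pi\|^2-C\|v\|_{\mathcal K}^2.$$
The first claim follows from $\|\Delta\Pi\|^2\le\|\nabla\Pi\|\|\nabla\Delta\Pi\|$ and elliptic regularity. The second follows from $\|k^\varepsilon\Delta\Pi\|_{V^*}\le C\|k^\varepsilon\|_{L^{3/2}}\|\Delta\Pi\|_V$ and $\|\varphi\|_{L^3}^2\le C\|\varphi\|\|\varphi\|_V$. ∎

The weight $1/n$ on the mean makes the growth rate $Cn$ rather than $Cn^2$. This is why (11) suffices.

Put
$$\Phi^\varepsilon=\beta_1\Big(\frac{\varphi^\varepsilon+\bar\varphi}2-\varphi_Q\Big),\qquad\zeta^\varepsilon=\beta_2\Big(\frac{\varphi^\varepsilon(T)+\bar\varphi(T)}2-\varphi_T\Big)+\frac{\beta_3}2.$$
Fix $\omega$ and take $n=1+\sup_t(\|\bar\varphi\|+\|\varphi^\varepsilon\|)$. By Lemma 2 and Lions' theorem, the deterministic backward problem
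$$-\partial_tv^\varepsilon+\mathcal L^\varepsilon v^\varepsilon=(\Phi^\varepsilon,0),\qquad v^\varepsilon(T)=(\zeta^\varepsilon,0)\tag{12}$$
has a unique solution $v^\varepsilon=(\Pi^\varepsilon,R^\varepsilon)$ in
$$\mathcal W=L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V^*)\subset C([0,T];\mathcal K).$$
It is measurable in $\omega$, being the weak limit of its Galerkin approximations.

Test (12) with $v^\varepsilon$ in $\langle\cdot,\cdot\rangle_n$, apply Gronwall's lemma, and then estimate $\partial_tv^\varepsilon$ from the equation. This gives
$$\|v^\varepsilon\|_{\mathcal W}\le Ce^{Cn}\cdot\sup_t\big(1+\|\bar\varphi\|_V+\|\varphi^\varepsilon\|_V\big)\cdot\big(\|\zeta^\varepsilon\|_V+\|\Phi^\varepsilon\|_{L^2(Q)}\big).$$
By (11), (7) and (B2), each of the three factors is bounded in $L^6(\Omega)$. So $(v^\varepsilon)$ is bounded in $L^2(\Omega;\mathcal W)$.

### Step 3. The increment of the cost

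The differences $x=\varphi^\varepsilon-\bar\varphi$ and $z=\sigma^\varepsilon-\bar\sigma$ vanish at time $0$ and satisfy exactly
$$
\begin{aligned}
\partial_tx&=\Delta(-A\Delta x+Bk^\varepsilon x)+\gamma^\varepsilon(\mathcal P\sigma^\varepsilon-a-\alpha u^\varepsilon)x+\mathcal Ph(\bar\varphi)z-\varepsilon\alpha h(\bar\varphi)(u-\bar u),\\
\partial_tz&=\Delta z-(b+ch(\bar\varphi))z-c\sigma^\varepsilon\gamma^\varepsilon x+\varepsilon b(w-\bar w).
\end{aligned}
$$
The linear operator here is the transpose of $-\mathcal L^\varepsilon$ in $H\times H$. All of $x,z,\Pi^\varepsilon,R^\varepsilon$ lie in $L^2(0,T;V)\cap H^1(0,T;V^*)$. Integrating the derivative of $(x,\Pi^\varepsilon)+(z,R^\varepsilon)$ therefore gives
$$(\zeta^\varepsilon,x(T))+\int_Q\Phi^\varepsilon x=\varepsilon\int_Q\big[-\alpha h(\bar\varphi)\Pi^\varepsilon(u-\bar u)+bR^\varepsilon(w-\bar w)\big].$$
The expectation of the left side is exactly the increment of the $\beta_1,\beta_2,\beta_3$ terms of $J$. Hence
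$$
\frac{J(u^\varepsilon,w^\varepsilon)-J(\bar u,\bar w)}\varepsilon=\mathbb E\int_Q\big[(\beta_4\bar u-\alpha h(\bar\varphi)\Pi^\varepsilon)(u-\bar u)+(\beta_5\bar w+bR^\varepsilon)(w-\bar w)\big]+O(\varepsilon).\tag{13}
$$

Let $\varepsilon\to0$. From (10) and (7) we get:

- $\gamma^\varepsilon\to\gamma^0$, $\sigma^\varepsilon\to\bar\sigma$ and $u^\varepsilon\to\bar u$, boundedly and in measure on $\Omega\times Q$;
- $k^\varepsilon\to k^0$ in $L^2(\Omega\times Q)$, since it converges in measure and is bounded in $L^3(\Omega\times Q)$;
- $\Phi^\varepsilon\to\Phi^0$ in $L^2(\Omega\times Q)$, and $\zeta^\varepsilon\to\zeta^0$ in $L^2(\Omega;V^*)$.

So every weak cluster point of $(v^\varepsilon)$ in $L^2(\Omega;\mathcal W)$ solves (12) with $\varepsilon=0$. By uniqueness, $v^\varepsilon\rightharpoonup v^0$. Note that $v^0$ does not depend on $(u,w)$.

If $(\bar u,\bar w)$ is optimal, the left side of (13) is nonnegative. This proves (3) with $(\Pi^0,R^0)$ in place of $(\pi,\rho)$.

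### Step 4. Conditioning

Take progressive versions of
$$\mathbf p(t)=(\pi,\rho)(t):=\mathbb E[v^0(t)\mid\mathcal F_t],\qquad\mathbf y(t):=\mathbb E[\partial_tv^0(t)\mid\mathcal F_t].$$
All other factors in (3) are adapted, so (3) holds for this $(\pi,\rho)$. Varying $u$ and $w$ separately gives the projection formula.

We check that $\mathbf p$ solves (2). By Jensen's inequality, $\mathbf p$ and $\mathbf y$ are square integrable in $\mathcal V$ and $\mathcal V^*$, and $\mathbf p(0)\in L^2(\Omega;\mathcal K)$. Since $\mathcal L^0$ and $\Phi^0$ are adapted,
$$\mathbf y=\mathcal L^0\mathbf p-(\Phi^0,0),\qquad\mathbf p(T)=(\zeta^0,0).$$
The process $\mathbf p(t)-\int_0^t\mathbf y$ is a square integrable $\mathcal V^*$-valued martingale. By the martingale representation theorem, $d\mathbf p=\mathbf y\,dt+\Xi\,dW$ for some $\Xi=(\xi,\theta)$. This is (2).

Apply Itô's formula to the squared $\mathcal K$-norm of the spectral projections of $\mathbf p$, take expectations, and let the dimension grow. We obtain
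$$\mathbb E\int_0^T\|\Xi\|_{\mathcal K}^2\le\mathbb E\|\zeta^0\|_V^2+C\,\mathbb E\int_0^T\|\mathbf y\|_{\mathcal V^*}\|\mathbf p\|_{\mathcal V}<\infty.$$
Now (T2) gives $\mathbf p\in L^2(\Omega;C([0,T];\mathcal K))$.

### Step 5. Uniqueness of the adjoint

Let $(\mathbf p,\Xi)$ now be the difference of two solutions of (2). Then $d\mathbf p=\mathcal L^0\mathbf p\,dt+\Xi\,dW$ and $\mathbf p(T)=0$. The drift lies in $L^2(0,T;\mathcal V^*)$ almost surely, so (T2) applies after localization. For deterministic $n\ge1$ and $\delta>0$, put
$$T_n=T\wedge\inf\{t:\|\bar\varphi(t)\|\ge n\},\qquad\nu=(\delta+|\mathbf p|_n^2)^{1/2}.$$
Since $\nu$ is a convex function of $\mathbf p$, its Itô correction is nonnegative. Lemma 2 gives $d\nu\ge-Cn\nu\,dt+dM$ up to time $T_n$, where $M$ is a square integrable martingale. Thus $e^{Cnt}\nu(t)$, stopped at $T_n$, is a submartingale. Letting $\delta\to0$ and using $\mathbf p(T)=0$,
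$$\mathbb E\|\mathbf p(t\wedge T_n)\|_{\mathcal K}\le Ce^{Cn}\,\mathbb E\|\mathbf p(T_n)\|_{\mathcal K}\le Ce^{Cn}\Big(\mathbb E\sup_s\|\mathbf p(s)\|_{\mathcal K}^2\Big)^{1/2}\mathbb P(T_n<T)^{1/2}.$$
By (11), the right side tends to $0$ as $n\to\infty$. Hence $\mathbf p=0$, and then $\Xi=0$. ∎

**Remark.** In [1] the adjoint is also constructed for bounded controls outside $\mathcal U$. The proof above covers $|u|,|w|\le K$, for any $K\ge1$, if $[0,1]$ is replaced by $[-K,K]$ in Step 1 of Section 4. This is allowed because $\mathcal H=0$.
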